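\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\tp}[1]{\left(#1\right)}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\col}{col}

\title{Randomly colouring simple hypergraphs by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feng, Guo, and Wang (2022) on sampling almost uniform proper $q$-colourings of simple $k$-uniform hypergraphs with $n$ vertices and maximum degree $\Delta$.
The proof gives slightly more: $k\ge 20$ and $q\ge 100\Delta^{2/(k-3)}$ suffice, and error $\epsilon$ is reached in worst-case time $\tilde O(\Delta n(n/\epsilon)^{0.01})$.
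The algorithm writes the colours in a table and alternately resamples the rows and the columns of all vertices.
Its mixing time and its cost both follow from one moment bound.
\end{abstract}

\section{Introduction}

A colouring of a hypergraph is \emph{proper} if it leaves no hyperedge monochromatic.
For $k$-uniform hypergraphs of maximum degree $\Delta$, the Lov\'asz Local Lemma \cite{EL75} provides a proper $q$-colouring once $q\gtrsim\Delta^{1/(k-1)}$, and the algorithm of Moser and Tardos \cite{MT10} finds one.
Drawing a nearly uniform one is harder, partly because single-vertex moves need not connect the proper colourings.
Projected Markov chains \cite{FGYZ21,FHY21} get around this obstacle, and they led to fast samplers for $q\gtrsim\Delta^{3/(k-4)}$ \cite{JPV21,HSW21}.

A hypergraph is \emph{simple} if distinct hyperedges share at most one vertex.
For this class, Frieze and Anastos \cite{FA17} needed only $\Delta^{1/(k-1)}$ in the dependence on the degree, but also $\Omega(\log n)$ colours.
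Feng, Guo, and Wang proved the following result, in which the number of colours does not depend on $n$.
Throughout, $\mu$ is the uniform distribution on proper $q$-colourings.

\begin{theorem}[\cite{FGW22}]\label{thm:main}
Let $\delta>0$, $k\ge\frac{20(1+\delta)}{\delta}$, and $q\ge 100\Delta^{\frac{2+\delta}{k-4/\delta-4}}$.
Given $\epsilon\in(0,1)$ and a simple $k$-uniform hypergraph with $n$ vertices and maximum degree $\Delta$, one can sample a $q$-colouring whose law is within total variation distance $\epsilon$ of $\mu$ in time $\tilde O\big(k^5\Delta^2n(n\Delta/\epsilon)^{0.01}\big)$.
Here $\tilde O$ omits a factor $\mathrm{polylog}(n,\Delta,q,1/\epsilon)$.
\end{theorem}

The original proof has two long and separate parts.
One bounds the mixing time of a single-site projected chain by information percolation in a space-time hypergraph.
The other bounds the cost of an update by constructing and counting $2$-block-trees.
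We give a proof that needs neither, and whose only non-elementary ingredient is the local lemma.
It also removes the parameter $\delta$ and lowers the running time; see Theorem~\ref{thm:general}.

More general samplers are now known.
Following work of Wang and Yin \cite{WY24}, Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26} gave an exact sampler for every constraint satisfaction problem with violation probability at most $1/(4\mathrm e(D+1)^2)$, where $D$ is the dependency degree.
Achlioptas \cite{Ach26} and Jain, Mizgerd, and Pham \cite{JMP26} gave approximate samplers under conditions of the same order.
These results cover the parameters of Theorem~\ref{thm:main} even for hypergraphs that are not simple, which our method does not.
They rest on a signed, recursive expansion over $2$-trees.
The fastest of them \cite{LWYZZ26} takes expected time $\tilde O(k^2\Delta^3n)$ on colouring instances, whereas Theorem~\ref{thm:main} asks for a worst-case bound with a smaller power of $\Delta$.
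We use none of these results.

Our starting point is the state compression of \cite{FHY21,FGW22}.
There the colours are split into about $\sqrt q$ buckets.
Once all buckets are known, most hyperedges cannot be monochromatic, and one finishes the colouring by rejection sampling on the components formed by the others \cite{FGYZ21}.
The difficult task is to sample the buckets.
We notice that the finishing step can do this too, because a bucket and a position within the bucket play symmetric roles.
We therefore write the colours in a table, and alternately resample all columns given the rows and all rows given the columns.
This is a two-block Gibbs sampler, in the manner of the Swendsen--Wang dynamics \cite{SW87,ES88}.

The analysis comes down to an exponential moment bound on the size of a component (Lemma~\ref{lem:component}).
For this we adapt the tree-graph method of Aizenman and Newman \cite{AN84}: mark some hyperedges of the component and join them up by shortest paths.
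Simplicity makes the hyperedges of a shortest path nearly disjoint, a fact also exploited in \cite{HSZ19,FGW22}.
Each path may overlap the earlier ones heavily, but only in its first hyperedge, and the weight of its mark pays for this.
The moment bound shows that rejection sampling is fast.
It also shows, by a standard disagreement argument, that the discrepancy between two coupled runs halves in expectation in every round.

\section{Preliminaries}

Let $H=(V,\mathcal E)$ be a simple $k$-uniform hypergraph with $n$ vertices and maximum degree $\Delta\ge1$.
We say \emph{edge} for hyperedge.
A \emph{path} is a sequence of edges in which consecutive edges intersect.
A set of edges is \emph{connected} if any two of its members are joined by a path within the set, and it \emph{covers} the vertices of its members.
An isolated vertex counts as a component with no edges.
We use the following standard count.

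\begin{lemma}\label{lem:count}
At most $(4k\Delta)^N$ connected sets of $N$ edges cover a given vertex $v$.
\end{lemma}
\begin{proof}
The intersection graph of such a set has a spanning tree rooted at an edge containing $v$.
There are at most $4^N$ rooted plane trees with $N$ nodes.
There are at most $\Delta$ choices of edge for the root, and at most $k\Delta$ for each other node once its parent is chosen.
\end{proof}

We need the local lemma together with its well-known conditional form.

\begin{theorem}[{\cite{EL75}, \cite[Theorem 2.1]{HSS11}}]\label{thm:lll}
Let $\mathcal B$ be a finite family of events determined by independent variables, and let $x\in(0,1)$.
Suppose that each member of $\mathcal B$ shares variables with at most $d$ others and has probability at most $x(1-x)^d$.
Let $G$ be the event that no member of $\mathcal B$ occurs.
Then $\Pr[G]\ge(1-x)^{\abs{\mathcal B}}$.
If an event $A$ shares variables with at most $m$ members of $\mathcal B$, then $\Pr[A\mid G]\le(1-x)^{-m}\Pr[A]$.
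\end{theorem}

\section{Algorithm}

From now on we assume that
\begin{equation}\label{eq:assumption}
k\ge20,\qquad 0<\alpha\le1,\qquad q\ge100\tp{\Delta/\alpha}^{2/(k-3)}.
\end{equation}
The parameter $\alpha$ trades colours for running time, as in \cite{FGW22}. Taking $\alpha=1$ is enough for Theorem~\ref{thm:main}.

\subsection{The colour table}

The colours are $0,\dots,q-1$.
If $q$ is a perfect square, one may think of a $\sqrt q\times\sqrt q$ table containing each colour once.
The following table works for every $q$.
Let $s=\lceil\sqrt q\rceil$.
Take rows $0,\dots,s-1$ and columns $0,\dots,q-1$, and give cell $(i,j)$ the colour $\lfloor(iq+j)/s\rfloor$.
Thus each colour is written $s$ times in succession, in reading order.
For illustration, the table for $q=5$ is
\[
\begin{array}{|ccccc|}\hline 0&0&0&1&1\\ 1&2&2&2&3\\ 3&3&4&4&4\\ \hline\end{array}\;.
\]
Rows and columns are the two \emph{kinds} of \emph{lines}.
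A \emph{window} is a set of $2$ cyclically consecutive rows or of $s$ cyclically consecutive columns.
Put $\rho=2/\sqrt q$.
Since $s\le q$ and $\max\{2/s,\,s/q\}\le\rho$, we have the following.

\begin{observation}\label{obs:table}
Each colour occupies exactly $s$ cells. These lie in one window of rows, and also in one window of columns.
There are at most $q$ windows of each kind, and each contains at most a fraction $\rho$ of the lines of its kind.
\end{observation}

A \emph{configuration} assigns a line to every vertex, all of the same kind.
Two configurations $Y,Z$ of opposite kinds define a colouring $\col(Y,Z)$, which gives $v$ the colour of the cell where $Y(v)$ and $Z(v)$ cross.
They are \emph{compatible} if this colouring is proper.
Let $\mu^Y$ be the uniform distribution on the configurations compatible with $Y$.
Lemma~\ref{lem:local} will show that there is at least one.

\begin{definition}
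An edge $e$ is \emph{active} under $Y$ if the lines $Y(v)$, $v\in e$, lie in a common window.
The hypergraph $H^Y$ has vertex set $V$ and consists of the active edges.
We write $C_v(Y)$ for the edge set of the component of $v$ in $H^Y$.
\end{definition}

By Observation~\ref{obs:table}, an edge that is not active under $Y$ is not monochromatic in $\col(Y,Z)$, whatever $Z$ is.
Hence $\mu^Y$ is a product distribution over the components of $H^Y$.

\subsection{The sampling algorithm}

Algorithm~\ref{alg:main} uses the parameters
\[
T=\left\lceil\log_2\frac{2n}{\epsilon}\right\rceil+2,\qquad
M=\tp{\frac{8nT}{\epsilon}}^{\alpha/200},\qquad
R=\left\lceil M\ln\frac{4nT}{\epsilon}\right\rceil.
\]

\begin{algorithm}[ht]
\caption{Alternating sampler}\label{alg:main}
let $Y_0$ give each vertex an independent uniform row\;
\For{$t=0,\dots,T-1$}{
  \For{each component $K$ of $H^{Y_t}$}{
    \Repeat{no edge of $K$ is monochromatic in $\col(Y_t,Y_{t+1})$}{
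      if $R$ trials have already failed on $K$, halt and output the all-zero colouring\;
      for each vertex $v$ of $K$, let $Y_{t+1}(v)$ be an independent uniform line of the kind opposite to $Y_t$\;
    }
  }
}
\Return{$\col(Y_{T-1},Y_T)$}\;
\end{algorithm}

The \emph{idealised algorithm} is the same procedure with no limit on the number of trials.
In it, the law of $Y_{t+1}$ given $Y_0,\dots,Y_t$ is exactly $\mu^{Y_t}$.

\section{Proof of the main theorem}

We prove the following stronger statement.
An \emph{operation} is an arithmetic operation on $O(\log(nq/\epsilon))$-bit integers or, as in \cite{FGW22}, a uniform draw from a range of at most $q$ integers.

\begin{theorem}\label{thm:general}
Under \eqref{eq:assumption}, the output of Algorithm~\ref{alg:main} is within total variation distance $\epsilon$ of $\mu$.
The algorithm always stops after $O\big(\Delta n(n/\epsilon)^{\alpha/100}\log^2(n/\epsilon)\big)$ operations.
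\end{theorem}

The hypotheses of Theorem~\ref{thm:main} give $k\ge20$ and $0<k-4/\delta-4<k-3$, so that $\frac{2+\delta}{k-4/\delta-4}\ge\frac2{k-3}$.
Hence Theorem~\ref{thm:main} follows by taking $\alpha=1$.
For general $\alpha$, the same comparison recovers the trade-off in \cite[Section~4]{FGW22}, since an operation takes time $O(\log^2(nq/\epsilon))$.

Theorem~\ref{thm:general} rests on two lemmas, proved in Sections~\ref{sec:rejection} and~\ref{sec:mixing} respectively.

\begin{lemma}\label{lem:rejection}
With probability at least $1-\epsilon/2$, the idealised algorithm uses at most $R$ trials on every component in every round.
\end{lemma}

\begin{lemma}\label{lem:mixing}
The output of the idealised algorithm is within total variation distance $\epsilon/2$ of $\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run Algorithm~\ref{alg:main} and the idealised algorithm with the same random lines.
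By Lemma~\ref{lem:rejection}, their outputs differ with probability at most $\epsilon/2$.
Together with Lemma~\ref{lem:mixing}, this bounds the error by $\epsilon$.

Activity of an edge can be tested in $O(k)$ operations.
Let $L$ be the number of lines of the current kind, and note that a window has length at most $L/2$.
Subtract one of the $k$ line indices from all of them, and reduce the results modulo $L$ into $(-L/2,L/2]$.
The edge is active exactly when the largest and smallest results differ by less than the window length.

Since $k\abs{\mathcal E}\le\Delta n$, finding the components of $H^{Y_t}$ takes $O(\Delta n)$ operations, and so does making one trial on every component.
The total is $O(\Delta nTR)$.
Finally, $T=O(\log(n/\epsilon))$ and $nT/\epsilon=O((n/\epsilon)^2)$, so $R=O\big((n/\epsilon)^{\alpha/100}\log(n/\epsilon)\big)$.
\end{proof}

\section{Analysis of connected components}\label{sec:components}

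Set
\[
p=\frac1{64k^2\Delta}\qquad\text{and}\qquad x=\frac{\alpha p}{400}.
\]
The quantity $16000k^2(2/5)^k$ is below $0.08$ at $k=20$ and decreases thereafter. So \eqref{eq:assumption} gives
\begin{equation}\label{eq:p}
q(2\rho)^{k-1}=4^{k-1}q^{-(k-3)/2}\le250\tp{\frac25}^k\frac{\alpha}{\Delta}\le\alpha p.
\end{equation}

\subsection{Consequences of the local lemma}

Call a random configuration $Z$ of a fixed kind \emph{spread} if, for every $W\subseteq V$, every event determined by the restriction of $Z$ to $W$ is at most $2^{\abs W}$ times as likely as for a uniform configuration of that kind.

\begin{lemma}\label{lem:local}
Let $Y$ be any configuration.
\begin{enumerate}
\item[(a)] Let $C\subseteq\mathcal E$, and let $Z$ be a uniform configuration of the opposite kind. With probability at least $(1-x)^{\abs C}$, no edge of $C$ is monochromatic in $\col(Y,Z)$.
\item[(b)] A sample from $\mu^Y$ is spread.
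\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be uniform, and reveal it at one vertex of an edge $e$. This fixes the colour $c$ of that vertex.
For $e$ to be monochromatic, each other vertex of $e$ must draw its line from the window that contains the cells of $c$.
By Observation~\ref{obs:table} and \eqref{eq:p}, this has probability at most
\[
\rho^{k-1}\le\frac{\alpha p}{q2^{k-1}}\le\frac x2\le x(1-x)^{k\Delta},
\]
where the last step uses $k\Delta x\le1/2$.
Each edge meets at most $k\Delta$ others, so Theorem~\ref{thm:lll} applies to any set of edges. This gives (a).
A set $W$ meets at most $\Delta\abs W$ edges and $(1-x)^{-\Delta}\le2$, which gives (b).
\end{proof}

\subsection{The moment bound}

The next lemma is the core of the proof, and the only place where we use that $H$ is simple.

\begin{lemma}\label{lem:component}
If $Y$ is spread, then for every $v\in V$,
\[
\Ex\left[(1+p)^{\abs{C_v(Y)}}\right]\le1+\frac p{4k}.
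\]
In particular, $\Ex\abs{C_v(Y)}\le\frac1{4k}$.
\end{lemma}
\begin{proof}
In a list of distinct edges, call an edge \emph{fresh} if at least $k-1$ of its vertices belong to no earlier edge.
For $S\subseteq\mathcal E$, let $f(S)$ be the largest number of fresh edges in any ordering of $S$.
Choosing $k-1$ such vertices from each fresh edge gives $f(S)$ disjoint sets.
If all edges of $S$ are active, then the lines of each of these sets lie in a common window.
For a uniform configuration, this has probability at most $(q\rho^{k-1})^{f(S)}$.
As $Y$ is spread, \eqref{eq:p} yields
\begin{equation}\label{eq:active}
\Pr[\text{all edges of $S$ are active}]\le\tp{q(2\rho)^{k-1}}^{f(S)}\le p^{f(S)}.
\end{equation}

Write $C=C_v(Y)$.
We claim that every nonempty $J\subseteq C$ is contained in a connected set $S\subseteq C$ that covers $v$ and satisfies
\begin{equation}\label{eq:fresh}
f(S)\ge\abs S-\abs J+1.
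\end{equation}
We build $S$ as a list, initially empty.
Let $W$ consist of $v$ and the vertices of the edges listed so far.
While some $g\in J$ is unlisted, take a shortest path $e_1,\dots,e_\ell=g$ in $C$ whose first edge meets $W$, and append it to the list.
By minimality, each $e_i$ with $i\ge2$ is disjoint from $W$ and from $e_1,\dots,e_{i-2}$, and it differs from $e_{i-1}$.
Since $H$ is simple, it shares just one vertex with $e_{i-1}$, so it is fresh.
The edge $e_1$ was not already listed, as otherwise $\ell\ge2$ and $e_2$ would meet $W$.
We append at most $\abs J$ paths, and only their first edges can fail to be fresh.
The very first edge of the list is fresh.
So at most $\abs J-1$ edges are not fresh, which proves the claim.

Now expand $(1+p)^{\abs C}-1=\sum_{\emptyset\ne J\subseteq C}p^{\abs J}$.
By the claim, this is at most the sum of $p^{\abs J}$ over all pairs $J\subseteq S$ such that $S$ is connected, covers $v$, satisfies \eqref{eq:fresh}, and consists of active edges.
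Take expectations, and let $S$ range over all connected subsets of $\mathcal E$ that cover $v$.
By \eqref{eq:active} and Lemma~\ref{lem:count},
\[
\Ex\left[(1+p)^{\abs C}\right]-1
\le\sum_S\sum_{J\subseteq S}p^{\abs J}\,p^{\abs S-\abs J+1}
=p\sum_S(2p)^{\abs S}
\le p\sum_{N\ge1}(8k\Delta p)^N
=\frac p{8k-1}\le\frac p{4k}.
\]
The bound on $\Ex\abs C$ follows because $(1+p)^{\abs C}\ge1+p\abs C$.
\end{proof}

\section{Analysis of the rejection sampling}\label{sec:rejection}

\begin{proof}[Proof of Lemma~\ref{lem:rejection}]
Fix $0\le t<T$ and $v\in V$.
The configuration $Y_t$ is spread: it is uniform if $t=0$, and otherwise Lemma~\ref{lem:local}(b) applies conditionally on $Y_{t-1}$.
Given $Y_t$, let $z$ be the success probability of one trial on the component of $v$.
By Lemma~\ref{lem:local}(a), $z\ge(1-x)^{\abs{C_v(Y_t)}}$.

Put $r=200/\alpha$.
Then $(1-x)^r\ge1-rx=1-p/2\ge1/(1+p)$, so Lemma~\ref{lem:component} gives
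\[
\Ex\left[z^{-r}\right]\le\Ex\left[(1+p)^{\abs{C_v(Y_t)}}\right]\le2.
\]
By Markov's inequality, $\Pr[z<1/M]\le2M^{-r}=\frac{\epsilon}{4nT}$.
When $z\ge1/M$, the first $R$ trials all fail with probability at most $\mathrm e^{-R/M}\le\frac{\epsilon}{4nT}$.
A union bound over the $nT$ pairs $(v,t)$ completes the proof.
\end{proof}

\section{Mixing of the alternating chain}\label{sec:mixing}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
We compare $(Y_t)$ with a stationary run $(Y'_t)$ of the idealised algorithm.
Let $Y'_0$ be the row configuration of a uniformly random compatible pair.
In such a pair, the conditional law of either member given the other member $Y$ is $\mu^Y$.
By induction, $Y'_t$ and $Y'_{t+1}$ therefore form a uniform compatible pair for every $t$.
Each proper colouring comes from exactly $s^n$ pairs, so $\col(Y'_{T-1},Y'_T)$ has law $\mu$.

Couple the two runs by sharing their random lines: for all $t$, $i$, and $v$, both runs use the same line for vertex $v$ in the $i$-th trial of round $t$.
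Call a component of $H^{Y_t}$ or of $H^{Y'_t}$ \emph{bad} if it has at least one edge and contains a vertex where $Y_t$ and $Y'_t$ differ.
Let $D_t$ be the set of all vertices in bad components.
We claim that
\begin{equation}\label{eq:agree}
Y_{t+1}(u)=Y'_{t+1}(u)\qquad\text{for all }u\notin D_t.
\end{equation}
Let $K$ and $K'$ be the components of $u$ in $H^{Y_t}$ and $H^{Y'_t}$. Neither is bad.
If neither has an edge, both runs accept the first trial at $u$.
Otherwise, suppose by symmetry that $K$ has an edge.
Then $Y_t=Y'_t$ on $K$, so the edges of $K$ are active under $Y'_t$, and $K\subseteq K'$.
Now $K'$ has an edge, and the same argument gives $K'\subseteq K$.
Thus the two runs have the same component at $u$, with the same lines on it, and they accept the same trial.
This proves \eqref{eq:agree}.

By \eqref{eq:agree}, every bad component at time $t+1$ contains some $v\in D_t$.
Its vertices are then covered by $C_v(Y_{t+1})$ or by $C_v(Y'_{t+1})$.
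Hence
\[
\abs{D_{t+1}}\le k\sum_{v\in D_t}\Big(\abs{C_v(Y_{t+1})}+\abs{C_v(Y'_{t+1})}\Big).
\]
Condition on $(Y_t,Y'_t)$, which determines $D_t$.
Then $Y_{t+1}$ and $Y'_{t+1}$ have laws $\mu^{Y_t}$ and $\mu^{Y'_t}$, so each is spread by Lemma~\ref{lem:local}(b).
Lemma~\ref{lem:component} gives
\[
\Ex\big[\abs{D_{t+1}}\;\big|\;Y_t,Y'_t\big]\le k\abs{D_t}\cdot\frac2{4k}=\frac{\abs{D_t}}2.
\]
Therefore $\Pr[D_{T-2}\ne\emptyset]\le n2^{-(T-2)}\le\epsilon/2$.
If $D_{T-2}=\emptyset$, then $Y_{T-1}=Y'_{T-1}$ by \eqref{eq:agree}, and so $Y_T=Y'_T$ as well.
The two outputs thus differ with probability at most $\epsilon/2$, and this bounds the total variation distance between their laws.
\end{proof}

\end{document}
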